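# Exponentially convergent k-point sampling of excitonic optical spectra without broadening

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brillouin-zone discretization of the Bethe–Salpeter equation is formulated whose error decreases exponentially with the linear size of the mesh, even at zero broadening. It requires only a scalar reweighting of the screened kernel and a change of the lineshape. For three-dimensional insulators with exponentially localized Wannier functions, we prove that $O(\ln^3(1/\delta))$ k points give the dielectric function to accuracy $\delta$, away from finitely many thresholds and from the discrete exciton lines. Local fields, anisotropic screening, band crossings and the resonant–antiresonant coupling are included. Lorentzian broadening is shown to require a number of states growing as a power of $1/\delta$.

---

The Bethe–Salpeter equation (BSE), solved on top of a quasiparticle (QP) band structure, has become the standard route to the optical spectra of semiconductors [1,2]. Its predictions refer to an infinite crystal, whereas calculations use a finite number $N_k$ of points in the Brillouin zone (BZ). This causes two errors. The screened interaction $W$ is singular at zero momentum transfer, which spoils the quadrature. In addition, the continuum is replaced by discrete lines, which must be broadened by a width $\eta$. A large $\eta$ distorts the spectrum, while a small one exposes the mesh.

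Bulk silicon illustrates the problem. Albrecht, Reining, Del Sole and Onida [1] obtained its absorption spectrum by diagonalizing the resonant block of the excitonic Hamiltonian on up to 2048 k points. They identified the sampling as the limiting factor and attributed to it an excess of intensity near 3.8 eV; their spectrum was subsequently debated [3]. Since then the coupling to antiresonant transitions has been restored [4]. Much denser meshes have become accessible through kernel interpolation [2], hybrid and double grids [5], and low-rank or Wannier representations [6]. The most recent schemes reconstruct the Bloch states and the screening at arbitrary momenta [7]. These advances reduce the cost of a fine mesh, but the spectrum still carries a broadening error. To our knowledge, no convergence rate has been proved for them.

More is known for simpler problems. For the Fock exchange energy, the error is $O(N_k^{-1/3})$, or $O(N_k^{-1})$ with the usual singularity corrections [8]. Truncating the bare interaction to the Wigner–Seitz supercell makes it exponentially small in insulators [9]. For a one-particle response function in a box of size $L$, Dupuy and Levitt [10] balanced broadening against finite size and obtained an error of order $1/L$, up to logarithms, with higher powers for better kernels. One-particle BZ integrals can be evaluated at small or zero broadening by adaptive quadrature [11] or by complex deformation of the zone [12], although the standard deformation can fail at band crossings [13]. None of these results covers the BSE, in which a singular kernel couples all k points.

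Here we remove both errors for the full static BSE, on a uniform real mesh. Two ingredients are adapted from earlier work: the supercell truncation of Ref. [9], and the continuation of a spectrum from complex frequencies [14], which is related to high-order smoothing kernels [15] and has recently been applied to the molecular BSE [16]. The new elements are a factorization of the screened kernel that makes the truncation exponentially accurate using mesh data alone, the analyticity of the excitonic continuum for arbitrary band crossings, and the resulting upper and lower error bounds. The work is analytical, and no numerical spectra are reported.

We consider a spin-degenerate, time-reversal symmetric insulator, in atomic units, with cell volume $V_c$. In reduced coordinates the BZ is the torus $[-\pi,\pi]^3$, and its measure is normalized to one. A pair amplitude $f(k)$ has $m=2n_vn_c$ components $(n_1,n_2)$, with one valence and one conduction index. Let $J=+1$ on resonant pairs and $J=-1$ on antiresonant pairs. The excitonic Hamiltonian is $H=J\Omega$, with the Hermitian operator

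$$
(\Omega f)(k)=E(k)f(k)+\int\big[X(k,k')+K(k,k')\big]f(k')\,dk' . \tag{1}
$$

The matrix $E(k)$ contains the positive QP transition energies and commutes with $J$. With the form factors $\rho_{nn'}(k,k')_G=\langle u_{nk}|e^{iG\cdot r}|u_{n'k'}\rangle$, the exchange and direct kernels are

$$
\begin{aligned}
X_{n_1n_2,n_3n_4}&=\frac{2}{V_c}\sum_{G\ne0}\rho_{n_1n_2}(k,k)_G\,\frac{4\pi}{|G|^2}\,\rho^*_{n_3n_4}(k',k')_G ,\\
K_{n_1n_2,n_3n_4}&=-\frac1{V_c}\sum_{GG'}\rho_{n_1n_3}(k,k')_G\,W_{GG'}(k-k')\,\rho^*_{n_2n_4}(k,k')_{G'} .
\end{aligned}\tag{2}
$$

Here $W^{-1}_{GG'}(q)=\delta_{GG'}|q+G|^2/4\pi-\chi^0_{GG'}(q)$ defines the static RPA interaction. For polarization $\hat e$, the macroscopic dielectric function is

$$
\epsilon_M(z)-1=F(z)=\langle d,(\Omega-zJ)^{-1}d\rangle , \tag{3}
$$

where $d_{n_1n_2}(k)=(8\pi/V_c)^{1/2}\langle u_{n_1k}|i\hat e\cdot\nabla_k u_{n_2k}\rangle$. The approximation used in Ref. [1] keeps only the block $J=1$, and everything below applies to it as well.

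We make two assumptions. The first is localization. The valence bands and the retained conduction bands are each spanned by finitely many bounded, exponentially decaying Wannier functions per cell. The one-particle Hamiltonian has a gap between the two groups and exponentially decaying matrix elements in this basis. The same holds for the bands entering $\chi^0$.

Such Wannier functions exist for isolated, time-reversal symmetric groups of bands [17]. The assumption thus covers, for example, silicon in a fixed basis of localized orbitals, with all empty bands of that basis retained and a scissor correction. Bands within a group may cross in any way. In the Wannier gauge, $E$, $d$ and $X$ are periodic and real-analytic. So is $\rho$ locally, as a square-summable sequence in $G$, because $u_{nk}$ is an analytic family of bounded functions.

The second assumption is stability of the ground state, $\Omega\ge\kappa>0$. Then $H$ is similar to the Hermitian operator $Y=\Omega^{1/2}J\Omega^{1/2}$, and $(\Omega-zJ)^{-1}=\Omega^{-1/2}Y(Y-z)^{-1}\Omega^{-1/2}$. Hence $F(z)=\int d\mu(x)/(x-z)$ for a finite real measure $\mu$ of compact support. The similarity also gives

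$$
\|(\Omega-zJ)^{-1}\|\le \frac{(\|\Omega\|/\kappa)^{1/2}}{\operatorname{dist}(z,\operatorname{spec}H)} . \tag{4}
$$

The scheme rests on the fact that one scalar function carries the entire singularity of $K$. Fix a length $\ell>0$, put $g_G(q)=e^{-\ell^2|q+G|^2}$, and define

$$
D(q)=\frac{1}{\langle g(q),W(q)g(q)\rangle},\qquad A(k,k')=D(k-k')\,K(k,k') . \tag{5}
$$

The function $D$ is periodic. It is even because $W(r,r')$ is real and symmetric. We claim that $D$ and $A$ are real-analytic everywhere, and that

$$
D(0)=0,\qquad D(q)\ge c|q|^2\ \text{ on the BZ},\qquad A(k,k)=-V_c^{-1}\,\mathbb 1 . \tag{6}
$$

Throughout, $c$ and $C$ denote positive constants independent of the mesh.

To see this, note that $\chi^0(q)$ is a zone integral of two form factors and the inverse of a positive matrix of transition energies. It is therefore bounded, analytic and negative semidefinite. Orthogonality of the valence and conduction states gives $\chi^0(0)e_0=0$, where $e_0$ is the unit vector at $G=0$. Away from the reciprocal lattice, $W$ is positive and analytic, so only $q\to0$ needs attention.

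Near $q=0$, the $G\neq0$ block of $W^{-1}$ has a bounded analytic inverse $B$. Block inversion gives $W=B+yy^\dagger/\varsigma$, where $y$ is analytic with $y(0)=e_0$, and $\varsigma$ is the analytic Schur complement. Since $\varsigma$ is the minimum of $\langle x,W^{-1}x\rangle$ over vectors with $x_0=1$, we have $\varsigma\ge|q|^2/4\pi$ and $\varsigma(0)=0$. Consequently

$$
D=\frac{\varsigma}{|\langle g,y\rangle|^2+\varsigma\langle g,Bg\rangle},\qquad
DW=\frac{yy^\dagger+\varsigma B}{|\langle g,y\rangle|^2+\varsigma\langle g,Bg\rangle}.
$$

The denominator is analytic and equals 1 at $q=0$, where $DW=e_0e_0^\dagger$. Since $\rho_{nn'}(k,k)_0=\delta_{nn'}$, the claim follows.

We now define the discretization. Let $L$ be odd, and let $\mathcal B_L$ be the cube of $L^3$ integer vectors centered at the origin. The mesh is $(2\pi/L)\mathcal B_L$, so $N_k=L^3$. Let $D_L$ be the trigonometric polynomial with frequencies in $\mathcal B_L$ that interpolates $D$ on the mesh. We form the weights

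$$
V_L(R)=\int\frac{e^{iq\cdot R}}{D_L(q)}\,dq,\qquad
w_L(q)=\sum_{R\in\mathcal B_L}V_L(R)\,e^{-iq\cdot R},\tag{7}
$$

and the Hermitian matrix

$$
\Omega_L(k,k')=E(k)\,\delta_{kk'}+L^{-3}\big[X(k,k')+A(k,k')\,w_L(k-k')\big]. \tag{8}
$$

For $k\ne k'$, the usual direct kernel is simply multiplied by the number $D\,w_L$. For $k=k'$, it is replaced by $-w_L(0)/V_c$. No $q\to0$ limit of the dielectric matrix is needed. Since Eq. (8) is gauge covariant, it can be built from band eigenstates, and the Wannier functions enter only the proofs.

We show below that $\Omega_L>0$ for large $L$. Diagonalizing $H_L=J\Omega_L$ then gives real energies $E_\lambda$ and eigenvectors $x_\lambda$ with $\langle x_\lambda,Jx_{\lambda'}\rangle=\operatorname{sgn}(E_\lambda)\delta_{\lambda\lambda'}$, where mesh scalar products include the factor $L^{-3}$. The mesh version of Eq. (3) is

$$
F_L(z)=\sum_\lambda \frac{f_\lambda}{E_\lambda-z},\qquad f_\lambda=\operatorname{sgn}(E_\lambda)\,|\langle x_\lambda,d\rangle|^2 .
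$$

We choose a fixed auxiliary width $\Gamma>0$ and an integer $N\geq1$, and replace this expression by

$$
F_{L,N}(z)=\sum_\lambda\frac{f_\lambda}{E_\lambda-z}\left[1-\left(\frac{\Gamma}{\Gamma+i(E_\lambda-z)}\right)^{N}\right]. \tag{9}
$$

Equation (9) has no poles on the real axis. For $N=1$ it is the ordinary Lorentzian spectrum of width $\Gamma$. We shall keep $\Gamma$ fixed and let $N$ grow in proportion to $L$.

To state the result, put $M(k)=JE(k)$. We call $\omega$ a *threshold* if, at some $k$, there is a density matrix $\sigma$ supported on $\ker(M(k)-\omega)$ such that $\operatorname{tr}[\sigma\nabla M(k)]=0$. For a nondegenerate transition this is a van Hove critical point. At a crossing, it means that the velocities can average to zero. The following statements hold.

**(A)** *There are finitely many thresholds. Near every other real frequency, $F$ continues meromorphically from the upper half-plane. Its real poles are the discrete exciton lines, that is, the point masses of $\mu$.*

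A frequency that is neither a threshold nor a pole will be called *regular*.

**(B)** *Let $I$ be a compact set of regular frequencies, and fix $\Gamma>0$. There are $C,\beta>0$ and $\xi>1$ such that, for all sufficiently large $L$, all $N\ge1$, all $\omega\in I$ and all $\eta\ge0$,*

$$
\big|F_{L,N}(\omega+i\eta)-F(\omega+i\eta)\big|\le C\big(\xi^{-N}+2^Ne^{-\beta L}\big). \tag{10}
$$

*In particular, for $N=\lfloor\gamma L\rfloor$ with $0<\gamma<\beta/\ln2$, the error is at most $Ce^{-cL}$, uniformly down to and including $\eta=0$.*

We first prove (A). The finiteness of the threshold set follows the stratification idea of Gérard and Nier [18]. The triples $(\omega,k,\sigma)$ with

$$
\sigma\ge0,\qquad \operatorname{tr}\sigma=1,\qquad (M(k)-\omega)\sigma=0,\qquad \operatorname{tr}[\sigma\nabla M(k)]=0
$$

form a compact semianalytic set. Such a set is a finite union of connected analytic submanifolds [19]. Along a smooth curve in one of them,

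$$
(\dot k\cdot\nabla M-\dot\omega)\sigma+(M-\omega)\dot\sigma=0 .
$$

Multiply from the left by the projector on $\ker(M-\omega)$ and take the trace. The second term drops out, and $\dot\omega=\dot k\cdot\operatorname{tr}[\sigma\nabla M]=0$. Each submanifold thus contributes a single threshold.

Now let $\omega$ be any other frequency. At each $k$, the vectors $\operatorname{tr}[\sigma\nabla M]$, with $\sigma$ supported on $\ker(M-\omega)$, form a compact convex set that excludes zero. There is therefore a direction $h_k$ for which $h_k\cdot\nabla M$ is positive definite on this kernel. If the kernel is trivial, take $h_k=0$. Adding a large multiple of $(M-\omega)^2$ makes the matrix positive on all of $\mathbb C^m$, and it stays positive at nearby $k$.

We combine finitely many of these directions with a partition of unity and approximate the result uniformly by a real trigonometric polynomial $h(k)$. This gives $\Lambda,r_0,c_0>0$ such that

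$$
h(k)\cdot\nabla M(k)+\Lambda\,(M(k)-x)^2\ge c_0\qquad\text{for all $k$ and all real $x$ with } |x-\omega|\le r_0 . \tag{11}
$$

For small $\tau>0$ we have $M(k-i\tau h)=M-i\tau\,h\cdot\nabla M+O(\tau^2)$. Let $x+ix'$ be an eigenvalue of this matrix, with unit eigenvector $u$. Then

$$
x'=-\tau\langle u,h\cdot\nabla M\,u\rangle+O(\tau^2),\qquad \|(M-x)u\|=O(\tau).
$$

Thus $|x'|\le C_1\tau$ in all cases. If $|x-\omega|\le r_0$, Eq. (11) gives $x'\le-c_0\tau/2$. It follows that $M(k-i\tau h)-z$ is invertible for every $k$ when $z$ lies in the connected domain

$$
\mathcal U=\{\operatorname{Im}z>C_1\tau\}\cup\{|\operatorname{Re}z-\omega|<r_0,\ \operatorname{Im}z>-c_0\tau/2\}.
$$

It remains to deform the interaction, which we do by momentum-space distortion [20]. For small real $\theta$, the map $\phi(k)=k+\theta h(k)$ is a diffeomorphism of the BZ, with Jacobian $j(k)$. Changing variables in Eq. (3) gives

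$$
F(z)=\int d^\dagger(\phi(k))\,\big[(H_\theta-z)^{-1}J\,d\circ\phi\big](k)\,j(k)\,dk . \tag{12}
$$

Here $H_\theta=M\circ\phi+JQ_\theta$, and $Q_\theta$ has the kernel $[X+A/D](\phi(k),\phi(k'))\,j(k')$.

All factors extend analytically to small complex $\theta$, provided $D$ acquires no new zeros. Let $q$ be the representative of $k-k'$ in the BZ. The argument of $D$ is $q+p$, with $p=\theta(h(k)-h(k'))$ and $|p|\le C|\theta||q|$. Since $\nabla D(0)=0$, we have $|D(q+p)-D(q)|\le C|\theta||q|^2$. By Eq. (6),

$$
|D(q+p)|\ge \tfrac12c|q|^2\qquad\text{for small }|\theta|.
$$

The kernel of $Q_\theta$ is therefore bounded by $C|q|^{-2}$. Removing the region $|q|<\varepsilon$ leaves a Hilbert–Schmidt operator analytic in $\theta$, and the removed part has norm $O(\varepsilon)$ uniformly in $\theta$. Hence $Q_\theta$ is compact and analytic in $\theta$.

For large $|z|$, the right side of Eq. (12) is analytic in $\theta$ and constant for real $\theta$. The identity therefore also holds at $\theta=-i\tau$. On $\mathcal U$, the operator $(M\circ\phi-z)^{-1}JQ_\theta$ is compact and analytic in $z$, and it is small for large $z$. By the analytic Fredholm theorem [21], $(H_\theta-z)^{-1}$ is meromorphic on $\mathcal U$. Equation (12) then supplies the continuation of $F$. Finally, $-i\eta F(\omega+i\eta)\to\mu(\{\omega\})$ as $\eta\to0$, so a real pole is simple and occurs exactly at a point mass. This proves (A).

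To prove (B), we first show that, for any closed set $Z\subset\mathbb C$ at distance $\Delta>0$ from $\operatorname{spec}H$, there is $\beta>0$ with

$$
\sup_{z\in Z}|F_L(z)-F(z)|\le Ce^{-\beta L}\qquad\text{for large }L . \tag{13}
$$

Write $f(k)=\sum_R\hat f(R)e^{-ik\cdot R}$, let $|R|$ be the maximum norm, and let $T_s$ be the lattice translation by $s$. Expanding $E$, $A$ and $X$ in Fourier series gives

$$
\Omega=\sum_sE_sT_s+\sum_{s,t}T_s\,(A_{st}V+X_{st}P)\,T_{-t}. \tag{14}
$$

Here $P$ projects on $R=0$, and $V$ multiplies by $V(R)=\int e^{iq\cdot R}D(q)^{-1}dq$. Since $1/D$ is integrable, $V(R)\to0$ at infinity, and the second sum is a compact operator. By analyticity, there is $a>0$ such that the Fourier coefficients of $E$, $d$ and $D$ are $O(e^{-2a|s|})$, and those of $A$ and $X$ are $O(e^{-2a(|s|+|t|)})$.

Under the discrete Fourier transform, $\Omega_L$ is given by the same series (14) on $\mathcal B_L$, with cyclic translations and with $V_L$ in place of $V$. We compare the two operators in four steps.

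i) *Weights.* Interpolation affects only the Fourier coefficients of $D$ with $|R|>L/2$, which it folds into $\mathcal B_L$. The second derivatives of $D_L-D$ are therefore $O(L^4e^{-aL})$. This difference is even and vanishes at $q=0$, so $|D_L-D|\le CL^4e^{-aL}|q|^2$. By Eq. (6), $D_L\ge c|q|^2/2$ for large $L$, and Eq. (7) is well defined. As $|q|^{-2}$ is integrable,

$$
\max_{R\in\mathcal B_L}|V_L(R)-V(R)|\le CL^4e^{-aL}. \tag{15}
$$

In particular, the norms $\|\Omega_L\|$ are bounded.

ii) *Stability.* Suppose that $\Omega-zJ-x$ is invertible. We claim that no sequence of unit vectors $f_L$, with $L\to\infty$, satisfies $(\Omega_L-z_LJ-x_L)f_L\to0$ with $z_L\to z$ and $x_L\to x$.

If one did, extend $\hat f_L$ by zero outside $\mathcal B_L$ and pass to a subsequence that converges pointwise to some $\hat f\in\ell^2$. At a fixed site, each cyclic translation eventually agrees with the ordinary one. Dominated convergence in Eq. (14) gives $(\Omega-zJ-x)f=0$, and so $f=0$.

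By Eq. (15), $V_L$ is uniformly small outside a large fixed cube. Pointwise convergence to zero thus implies that $V_LT_{-t}f_L$ and $PT_{-t}f_L$ tend to zero in norm for each $t$. The whole interaction term tends to zero, leaving $(E(k)-zJ-x)f_L\to0$. But multiplication by $E(k)-zJ-x$ is a compact perturbation of an invertible operator. It is therefore Fredholm, which forces the matrix to be invertible uniformly in $k$. This is a contradiction.

Taking $z=0$ and $x\le\kappa/2$ shows that $\Omega_L>\kappa/2$ for large $L$. Taking $x=0$ shows that $\|(\Omega_L-zJ)^{-1}\|\le C$ on $Z$ for large $L$, with large $|z|$ covered by a Neumann series.

iii) *Decay.* Following Combes and Thomas [22], put $\|f\|_\alpha=\|e^{\alpha|R|}\hat f\|_{\ell^2}$, with $0<\alpha\le a$. Conjugation by $e^{\alpha|R|}$ changes $T_s$ by at most $e^{\alpha|s|}-1$ in norm, and it leaves $V$, $P$ and $J$ unchanged. By Eq. (14), it changes $\Omega$ by at most $\alpha v$, for a constant $v$. Choose

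$$
\alpha=\min\Big\{a,\ \frac{\Delta}{2v}\sqrt{\kappa/\|\Omega\|}\Big\}. \tag{16}
$$

Equation (4) and a Neumann series then show that $f=(\Omega-zJ)^{-1}d$ satisfies $\|f\|_\alpha\le C$ on $Z$.

iv) *Consistency.* Let $\Pi$ denote restriction to the mesh. It commutes with translations and satisfies $\|\Pi f\|\le\sum_R|\hat f(R)|$. By the Cauchy–Schwarz inequality, the part of $\hat f$ outside $\mathcal B_L$ contributes at most $CLe^{-\alpha L/2}\|f\|_\alpha$ to this sum. On the part inside $\mathcal B_L$, the operator $V_L\Pi-\Pi V$ is bounded by Eq. (15), and $P\Pi-\Pi P$ vanishes. We apply these estimates to each $T_{-t}f$, whose weighted norm is at most $e^{\alpha|t|}\|f\|_\alpha$, and sum Eq. (14). For every $\beta<\alpha/2$ this gives

$$
\|(\Pi\Omega-\Omega_L\Pi)f\|\le Ce^{-\beta L}\|f\|_\alpha .
$$

The same splitting gives $|\langle\Pi d,\Pi f\rangle-\langle d,f\rangle|\le Ce^{-\beta L}$, since the two scalar products agree on the parts inside $\mathcal B_L$. Finally,

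$$
(\Omega_L-zJ)^{-1}\Pi d-\Pi f=(\Omega_L-zJ)^{-1}(\Pi\Omega-\Omega_L\Pi)f .
$$

Together with ii) and iii), this proves Eq. (13).

We can now remove the broadening. Summing a geometric series shows that Eq. (9) is a Taylor polynomial about the point $z+i\Gamma$:

$$
F_{L,N}(z)=\sum_{n=0}^{N-1}\frac{(-i\Gamma)^n}{n!}\,F_L^{(n)}(z+i\Gamma). \tag{17}
$$

Apply Eq. (13) with $Z=\{\operatorname{Im}z\ge\Gamma/2\}$, and use Cauchy's estimate on the circle of radius $\Gamma/2$. Replacing $F_L$ by $F$ in Eq. (17) changes it by at most $C2^Ne^{-\beta L}$.

By (A), there is $r>0$ such that the continuation of $F$ is analytic and bounded within distance $r$ of $I$. Set $\xi^2=1+r^2/(2\Gamma^2)$, and consider a point $\omega+x+ix'$ in the disk of radius $\xi\Gamma$ about $\omega+i(\eta+\Gamma)$. If $x'\le\min\{\Gamma,r^2/4\Gamma\}$, then

$$
x^2+x'^2\le r^2/2+2\Gamma x'\le r^2 .
$$

Otherwise the point lies a fixed distance above the real axis. In both cases $F$ is analytic and bounded there, uniformly in $\omega\in I$ and $\eta\ge0$. Its Taylor remainder at distance $\Gamma$ from the center is therefore at most $C\xi^{-N}$. This proves (B).

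The proof also shows what controls the convergence. With $\Gamma=r$ we have $\xi^2=3/2$, and Eq. (16) gives an exponent proportional to $r$ for small $r$. The rate is thus set by the distance to the nearest singularity of the spectrum. If no estimate of $\beta$ is available, the choice $N=\lfloor L/\ln L\rfloor$ gives an error $O(e^{-cL/\ln L})$.

Equation (13) covers two further cases. At fixed $\eta>0$, $F_L(\omega+i\eta)$ converges exponentially at every frequency, including the thresholds. Integrating $F_L$ and $zF_L$ around an isolated bright exciton shows that the total strength and the strength-weighted mean energy of the corresponding mesh states also converge exponentially.

In practice, $\chi^0$ may be evaluated on the same mesh. Its integrand is periodic and analytic, so the quadrature error is exponentially small. Because $\|W(q)\|\le CL^2$ at nonzero mesh points, the resulting errors in $K$ and $D$ are exponentially small too. Any such errors, provided they preserve Hermiticity and the evenness of $D$, are amplified at most by powers of $L$ in Eqs. (15) and (8). A Neumann series then gives Eq. (13), and hence (B), with a possibly smaller $\beta$.

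The integrals in Eq. (7) are also inexpensive. Divide the BZ into six pyramids, such as $q=\pi t(1,u_1,u_2)$ with $0\le t\le1$ and $|u_i|\le1$ [23]. The Jacobian $t^2$ cancels the double zero of $D_L$. On a fixed complex neighborhood of the integration domain, $D_L/t^2$ converges uniformly to $D/t^2$, which has no zeros there. The integrand is therefore analytic and bounded by $e^{CL}$ on that neighborhood. Gauss quadrature with $O(L)$ nodes per variable gives all $V_L(R)$ to exponential accuracy in $O(L^6)$ operations.

Given the mesh data, the diagonalization dominates the cost. An accuracy $\delta$ on all of $I$ is reached with

$$
N_k=O\big(\ln^3(1/\delta)\big)\ \text{ points},\qquad O\big(\ln^9(1/\delta)\big)\ \text{ operations}, \tag{18}
$$

independently of $\eta$.

We finally compare Eq. (18) with what other schemes can achieve. Let $I=[x_1,x_2]$ be an interval of regular frequencies on which the absorption is positive. Errors refer to the complex function $\epsilon_M(\omega+i0)$ on $I$.

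**(C)** *i) Suppose that $\sum_{\lambda=1}^{n}f_\lambda/(E_\lambda-\omega-i\eta)$ approximates $F$ within $\delta$. Assume that the $E_\lambda$ and $f_\lambda$ are real, that $\max|E_\lambda|$ and $\sum|f_\lambda|$ obey fixed bounds, and that $0<\eta\le1$. Then $n\ge c\,\delta^{-\nu}$ for small $\delta$, where $c,\nu>0$ are independent of the approximation.*

*ii) No method that reads only the mesh values of $E,X,A,D,d$ has a worst-case error below $ce^{-CL}$, over a class of such data with a fixed strip of analyticity and fixed bounds.*

Both parts follow from one estimate. Let $u$ be analytic in the upper half-plane and for $|z|>b$, and continuous up to $I\subset[-b,b]$. Suppose that $|u|\le C/\operatorname{Im}z$ in the upper half-plane, $|u|\le C$ for $|z|\ge b+1$, and $|u|\le\delta\le1$ on $I$.

Consider the union of the rectangle $(x_1,x_2)\times(0,b+2)$ and the annulus $b+1<|z|<b+3$. The function $(z-x_1)(z-x_2)u$ is bounded by $C$ on the boundary of this domain, and by $C\delta$ on $I$. The two-constants theorem [24] bounds it by $C\delta^{s}$ on the circle $|z|=b+2$, where $s>0$ is the minimum on that circle of the harmonic measure of $I$. Each fixed Laurent coefficient of $u$ at infinity is therefore $O(\delta^s)$.

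We also need the expansion $F=-\sum_j m_jz^{-j-1}$. The moments $m_j$ are real, and $m_1=\langle Jd,\Omega Jd\rangle>0$.

For i), take $u$ to be the difference between the Lorentzian sum and $F$. The real part of its $z^{-2}$ coefficient gives $\sum f_\lambda E_\lambda=m_1+O(\delta^s)$. The imaginary part of its $z^{-3}$ coefficient gives $\eta\sum f_\lambda E_\lambda=O(\delta^s)$. Hence $\eta\le C\delta^s$. On the other hand, some point of $I$ is at least $|I|/(2n+2)$ away from all the $E_\lambda$. The approximate absorption there is at most $C\eta n^2$, so $\eta\ge c/n^2$. Combining the two bounds gives i), with $\nu=s/2$.

For ii), replace $d$ by $\tilde d=[1+t(1-\cos Lk_1)]\,d$, with $t=e^{-aL}$. The mesh values are unchanged, and the Fourier coefficients remain $O(e^{-a|R|})$ uniformly in $L$. By the Riemann–Lebesgue lemma, $\tilde m_1-m_1=t\,(2m_1+o(1))$. Either $\tilde F$ has a pole on $I$, or the estimate applies to $u=\tilde F-F$. In both cases $\sup_I|\tilde F-F|\ge c\,t^{1/s}$. A method that cannot distinguish the two inputs errs by at least half this amount on one of them. This proves (C).

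Part i) does not depend on how the energies and strengths were obtained. No interpolation, mesh refinement or treatment of the $q=0$ term can therefore give Eq. (18) while the lines are broadened by a common Lorentzian. Part ii) shows that the rate in (B) is optimal for mesh data, up to the constant in the exponent.

In conclusion, the weights (7) and the lineshape (9) turn the diagonalization approach of Ref. [1] into an exponentially convergent method for the unbroadened spectrum of the infinite crystal, including the resonant–antiresonant coupling. The result concerns the sampling error of the static BSE, with the QP Hamiltonian taken as given. It does not cover zero broadening exactly at a threshold. Nor does it cover sharp plane-wave cutoffs or band windows that cut through a crossing, since these destroy analyticity. The bounds are asymptotic, and their constants for particular materials remain to be measured. As the changes are limited to a scalar weight and a lineshape, such tests can be made with existing codes.
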